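\documentclass[twoside]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb, mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\markboth{Mapping tori of linear groups}{Mapping tori of linear groups}
\title{Platonov's theorem for mapping tori of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
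\maketitle

\begin{abstract}
Let $\varphi$ be an endomorphism of a finitely generated linear group $\Gamma$ in characteristic zero. We prove that for all but finitely many primes $p$ the mapping torus of $\varphi$ is virtually residually $p$. A. Borisov and M. Sapir proved this for free $\Gamma$ \cite{BS09}, and for general $\Gamma$ they proved residual finiteness \cite{BS05}. We obtain the same conclusion for all finitely generated cyclic extensions of locally free groups. The main ingredient is an embedding of an arbitrary finitely generated difference domain of characteristic zero into a ring of $p$-adic analytic functions.

In the opposite direction, we construct finitely generated cyclic extensions of linear groups that are not residually finite.
\end{abstract}

\section*{Introduction}

A group is \emph{residually $p$} if its homomorphisms to finite $p$-groups separate its elements, and it is \emph{virtually residually $p$} if some subgroup of finite index is residually $p$. In 1940 A. Malcev \cite{Ma40} showed that finitely generated linear groups are residually finite. V. Platonov \cite{Pl68} refined this result: in characteristic zero such a group is virtually residually $p$ for almost all (that is, all but finitely many) primes $p$. Applied to two different primes, Platonov's theorem gives Selberg's lemma that the group is virtually torsion-free.

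The \emph{mapping torus} of an endomorphism $\varphi$ of a group $\Gamma$ is the group
$$\Gamma*_{\varphi}=\langle\, \Gamma, t \mid t\gamma t^{-1}=\varphi(\gamma) \text{ for } \gamma\in\Gamma\,\rangle .$$
For injective $\varphi$ it is also called an ascending HNN extension of $\Gamma$. This construction does not preserve linearity. For instance, C. Dru\c tu and M. Sapir \cite{DS05} showed that $\langle a,b,t\mid tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle$ is not linear. It does, however, preserve some residual properties (see \cite[Theorem 1.6]{BS05} and \cite[Theorem 1.1]{BS09}).

\begin{Theorem}[Borisov--Sapir]\label{BS}
Let $\varphi$ be an injective endomorphism of a finitely generated linear group $\Gamma$.
\begin{enumerate}
\item The group $\Gamma*_\varphi$ is residually finite.
\item If $\Gamma$ is free then $\Gamma*_\varphi$ is virtually residually $p$ for almost all $p$.
\end{enumerate}
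\end{Theorem}

So Malcev's theorem holds for mapping tori of all finitely generated linear groups, while Platonov's theorem was obtained only for mapping tori of free groups. This leaves the problem of whether Platonov's theorem holds in the generality of the first assertion. We show that it does (see Corollary \ref{cor:tori}). Let us say that a group has \emph{unique roots} if $g^r=h^r$ with $r\ge 1$ implies $g=h$.

\begin{Theorem}\label{main1}
Let $\Gamma$ be a finitely generated group that is linear over a field of characteristic zero and let $\varphi$ be any endomorphism of $\Gamma$. Then for almost all primes $p$ the group $\Gamma*_\varphi$ has a subgroup of finite index that is residually $p$ and has unique roots.
\end{Theorem}

The theorem applies, for example, to all endomorphisms of right-angled Artin groups, of limit groups and of finitely generated virtually special groups. When $\varphi$ is an automorphism, the residual property follows from Platonov's theorem by a standard argument (cf. \cite{Lu80}), which uses that $\varphi$ acts invertibly on characteristic finite quotients of $\Gamma$. This argument is not available for an endomorphism, which can map $\Gamma$ into its commutator subgroup. One cannot omit either the exceptional primes or the assumption on the characteristic (see Remark \ref{sharpness}).

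\medskip

We deduce Theorem \ref{main1} from a result on groups of semilinear transformations. If $\sigma$ is an automorphism of a commutative ring $R$, we write $\GL_n(R)\rtimes_\sigma\ZZ$ for the semidirect product in which the generator of $\ZZ$ acts on matrix entries by $\sigma$. The following statement combines Theorem \ref{thm:semilinear} and Corollary \ref{cor:locally-free}.

\begin{Theorem}\label{main2}
Let $G$ be a finitely generated group satisfying one of the following conditions:
\begin{enumerate}
\item $G$ is a subgroup of $\GL_n(K)\rtimes_\sigma\ZZ$ for some automorphism $\sigma$ of a field $K$ of characteristic zero;
\item $G$ has a locally free normal subgroup with cyclic quotient.
\end{enumerate}
Then for almost all primes $p$ the group $G$ has a subgroup of finite index that is residually $p$ and has unique roots. In particular, $G$ is residually finite.
\end{Theorem}

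The second case contains both Theorem \ref{BS}, (2) and G. Baumslag's theorem \cite{Ba71} that finitely generated cyclic extensions of free groups are residually finite. It also covers groups that do not embed in any mapping torus of a free group (see Example \ref{ex:incoherent}).

In both cases $G$ is a cyclic extension of a linear group, which is usually not finitely generated. One could hope that this alone implies residual finiteness. We show that it does not, even though it does when the kernel is abelian, by a theorem of P. Hall \cite{Ha59}.

\begin{Theorem}\label{main3}
There are continuum many pairwise non-isomorphic $3$-generated groups $N\rtimes\ZZ$ that are not residually finite and in which $N$ is a unipotent subgroup of $\GL_{18}(\RR)$ of nilpotency class two.
\end{Theorem}

These groups are variants of Hall's groups from \cite{Ha54}. The point of the construction is the linearity of $N$.

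\medskip

Theorems \ref{main1} and \ref{main2} rest on the following result of difference algebra. We write $\cO\langle z\rangle$ for the ring of power series over $\cO$ whose coefficients tend to zero.

\begin{Theorem}\label{main4}
Let $\sigma$ be an automorphism of an integral domain $R$ of characteristic zero. Assume that $R$ is generated as a ring by finitely many $\sigma$-orbits. Then for almost all primes $p$ there exist a finite unramified extension $\cO$ of $\ZZ_p$, an integer $m\ge1$ and an injective ring homomorphism
$$R\longrightarrow \cO\langle z\rangle$$
that carries $\sigma^m$ to the shift $z\mapsto z+1$.
\end{Theorem}

For $\sigma=\mathrm{id}$ this is a form of the embedding theorem of C. Lech and J. W. S. Cassels (see \cite{Le53} and \cite{Ca76}).

The proof starts from a periodic orbit over a finite field, provided by E. Hrushovski's theorem \cite[Corollary 1.2]{Hr04}. This use of Hrushovski's theorem goes back to \cite{Fa03} and \cite{BS05}. For a rational self-map of a variety, the passage from a periodic point to an invariant $p$-adic polydisc is due to E. Amerik \cite{Am11}, and for polynomial maps it appears already in \cite{BS09}. Orbits in such a polydisc are interpolated by a theorem of J. Bell and B. Poonen (see \cite{Be06} and \cite{Po14}). This case of Theorem \ref{main4} is enough for Theorem \ref{main1}. A $p$-adic point with algebraically independent coordinates then plays the role of the dense free subgroups used in \cite{BS09}.

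In general, and in particular for locally free groups, $R$ can have infinite transcendence degree and $\sigma$ does not come from a self-map of a variety. We describe $R$ by a correspondence whose fibers can have positive dimension. We then prescribe the free parameters along these fibers as generic analytic functions of time. This produces an analytic self-map of a polydisc without imposing any new algebraic relation.

\medskip

The paper is organized in three sections. Section 1 collects the facts on power series and correspondences that we need. Theorem \ref{main4} is proven in Section 2, and the three theorems on groups are proven in Section 3.

\section{Preliminaries}

All rings are commutative with unit. In this section $\cO$ denotes the unramified extension of $\ZZ_p$ with a finite residue field $\FF_q$.

\subsection{Restricted power series}

For $x=(x_1,\dots,x_n)$ let $\cO\langle x\rangle$ be the $p$-adic completion of $\cO[x]$. Its elements are called \emph{restricted power series}. They define functions on $\cO^n$ and they can be substituted into each other. By Strassmann's theorem a non-zero restricted power series in one variable has only finitely many zeros in $\cO$.

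We call a map $\ZZ\to\cO^n$ \emph{analytic} if its coordinates are restrictions of elements of $\cO\langle z\rangle$. These elements are then unique.

\begin{Theorem}[Bell, Poonen]\label{interpolation}
Assume that $p\ge3$. Let $F\in\cO\langle x\rangle^n$ satisfy $F(x)\equiv x \pmod p$. Then $F$ is a bijection of $\cO^n$ and for every $a\in\cO^n$ the map $j\mapsto F^j(a)$ is analytic.
\end{Theorem}

\begin{proof}
Bijectivity follows from the contraction principle. By \cite[Theorem 1]{Po14} there exists $g\in\cO\langle z\rangle^n$ with $g(j)=F^j(a)$ for all $j\ge0$. The series $g(z+1)$ and $F(g(z))$ agree at infinitely many points, so they are equal. Hence $g(j)=F^j(a)$ also for $j<0$.
\end{proof}

We use Hensel's lemma in the following form.

\begin{Lemma}\label{hensel}
Let $B$ be an \'etale $\ZZ[x_1,\dots,x_n]$-algebra, let $\bar v\colon B\to\FF_q$ be a ring homomorphism and let $\alpha\in\cO^n$ be a lift of $\bar v(x)$. Then the completion of $B\otimes\cO$ at $\bar v$ is $\cO[[x-\alpha]]$. The map $v\mapsto (v(x)-\alpha)/p$ is a bijection from the set of lifts $v\colon B\to\cO$ of $\bar v$ onto $\cO^n$. For every $b\in B$ the value $v(b)$ is a restricted power series in $(v(x)-\alpha)/p$.
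\end{Lemma}

\begin{proof}
An \'etale map with trivial residue field extension induces an isomorphism of completed local rings, which gives the first assertion. Lifts of $\bar v$ correspond to local $\cO$-homomorphisms $\cO[[x-\alpha]]\to\cO$, which gives the second one. Finally, if $b=\Psi(x-\alpha)$ with $\Psi\in\cO[[X]]$ then the series $\Psi(pX)$ is restricted.
\end{proof}

\subsection{Closed paths of correspondences}

Let $c_1,c_2\colon V\to W$ be morphisms of schemes. A \emph{path} with values in a ring $\Lambda$ is a sequence of points $v_i\in V(\Lambda)$, indexed by an interval of $\ZZ$, such that $c_2(v_i)=c_1(v_{i+1})$ for all consecutive indices. A finite path $(v_0,\dots,v_{s-1})$ \emph{starts} at $c_1(v_0)$ and \emph{ends} at $c_2(v_{s-1})$.

The next theorem is \cite[Corollary 1.2]{Hr04}. We state it as in \cite[Theorem 0.1]{Va18}, which contains a geometric proof.

\begin{Theorem}[Hrushovski]\label{hrushovski}
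Let $C$ and $X$ be irreducible schemes of finite type over $\bar\FF_q$ and let $c_1,c_2\colon C\to X$ be dominant morphisms. Assume that $X$ is defined over $\FF_q$ and let $\Fr_q\colon X\to X$ be the corresponding Frobenius morphism. Then for every sufficiently large $n$ there exists $\gamma\in C(\bar\FF_q)$ such that $c_2(\gamma)=\Fr_q^n(c_1(\gamma))$.
\end{Theorem}

Our schemes need not have geometrically irreducible fibers, so we need the following consequence (cf. \cite[Section 7]{OPS20} for a similar use of the theorem).

\begin{Lemma}\label{closed-path}
Let $V$ and $W$ be integral affine schemes, smooth over $\ZZ$, and let $c_1,c_2\colon V\to W$ be smooth morphisms. Then for almost all $p$ there exists a periodic path $(\bar v_i)_{i\in\ZZ}$ with values in a finite field of characteristic $p$.
\end{Lemma}

\begin{proof}
Let $d=\dim W_\QQ$. The set $Z=W\setminus c_1(V)$ is closed and $\dim Z_\QQ<d$. So for almost all $p$ the scheme $W_{\FF_p}$ is non-empty of pure dimension $d$ and $\dim Z_{\FF_p}<d$. Let us fix such $p$.

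Consider the finite oriented graph whose vertices and edges are the connected components of $W_{\bar\FF_p}$ and $V_{\bar\FF_p}$, with source and target given by $c_1$ and $c_2$. These components are smooth and hence irreducible. By the choice of $p$ every vertex is the source of an edge. So the graph contains an oriented cycle, with edges $V_0,\dots,V_{s-1}$ and their sources $W_0,\dots,W_{s-1}$.

Let $C_i=V_0\times_{W_1}\dots\times_{W_i}V_i$ be the scheme of paths along the first $i+1$ edges. Its start and end maps are smooth. If $C_i$ is non-empty and $i<s-1$ then the images of $C_i$ and $V_{i+1}$ in $W_{i+1}$ are non-empty and open. So they meet and $C_{i+1}$ is non-empty. Therefore $C_{s-1}$ is a non-empty smooth scheme. On any of its connected components, both the start map and the end map to $W_0$ are dominant.

By Theorem \ref{hrushovski} there is a path $\gamma$ of length $s$ with values in $\bar\FF_p$ that starts at some point $w$ and ends at $\Fr(w)$, where $\Fr$ is a power of the Frobenius. Since $c_1$ and $c_2$ are defined over $\FF_p$, the paths $\Fr^j(\gamma)$, $j\in\ZZ$, can be concatenated. The resulting path is periodic, because $\gamma$ is defined over a finite field.
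\end{proof}

\section{$p$-adic embeddings of difference domains}

In this section $R$ and $\sigma$ are as in Theorem \ref{main4} and $K$ is the fraction field of $R$. We first describe an overring of $R$ by a smooth correspondence. The stabilization argument at the beginning of the proof is classical in difference algebra (cf. \cite{Co65}).

\begin{Proposition}\label{model}
There exist finitely generated subrings $A,B\subset K$ with $A\cup\sigma(A)\subset B$, and tuples $y\in A^d$ and $u\in B^e$ for some $d,e\ge0$, with the following properties.
\begin{enumerate}
\item The tuple $y$ is algebraically independent over $\QQ$, and $A$ is \'etale over $\ZZ[y]$.
\item The tuple $u$ is algebraically independent over $A$ and over $\sigma(A)$, and $B$ is \'etale over both $A[u]$ and $\sigma(A)[u]$.
\item The subring $R'\subset K$ generated by all $\sigma^i(B)$, $i\in\ZZ$, contains $R$. It is algebraic over the subring $P$ generated by $y$ and all $\sigma^i(u)$, $i\in\ZZ$.
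\item Let $V=\Spec B$ and $W=\Spec A$, and let $c_1,c_2\colon V\to W$ be induced by the inclusion and by $\sigma$, respectively. Then for every ring $\Lambda$ the map $\iota\mapsto(\iota\circ\sigma^i|_B)_{i\in\ZZ}$ is a bijection from $\Hom(R',\Lambda)$ onto the set of paths with values in $\Lambda$ indexed by $\ZZ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $a$ be a finite tuple whose $\sigma$-orbit generates $R$. For an interval $I\subset\ZZ$ let $K_I$ be the field generated by $\sigma^i(a)$, $i\in I$. The ideal of polynomials over $K_{(-\infty,-1]}$ that vanish at $a$ is finitely generated. So for some $k\ge1$ it is generated by polynomials with coefficients in $K_{[-k,-1]}$. This means that $K_{[-k,0]}$ and $K_{(-\infty,-1]}$ are linearly disjoint over $K_{[-k,-1]}$. Let us set $L=K_{[0,k-1]}$ and $M=K_{[0,k]}$. Applying $\sigma^{s+k}$ we see that for every $s\in\ZZ$
\begin{equation}\label{disjoint}
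\sigma^s(M)\ \text{ and }\ K_{(-\infty,s+k-1]}\ \text{ are linearly disjoint over }\ \sigma^s(L).
\end{equation}

Let $y$ be a transcendence basis of $L/\QQ$. The field $M$ contains $L$ and $\sigma(L)$, and it has the same transcendence degree $e$ over both. We construct a common transcendence basis $u$ by induction. Suppose that $j<e$ and that $u_1,\dots,u_j$ are chosen. The algebraic closures of $L(u_1,\dots,u_j)$ and $\sigma(L)(u_1,\dots,u_j)$ in $M$ are proper subfields. A field is not a union of two proper subfields, so we can take $u_{j+1}$ outside both.

Let $A$ be a finitely generated ring that contains $y$ and has fraction field $L$. The extension $L/\QQ(y)$ is finite and separable, so after inverting a non-zero element we can assume that $A$ is \'etale over $\ZZ[y]$. Let $B\subset M$ be generated by $A$, $\sigma(A)$, $u$ and $a$. Its fraction field is $M$, and after inverting a non-zero element it becomes \'etale over $A[u]$ and over $\sigma(A)[u]$. This proves (1) and (2).

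Since $a$ has entries in $B$, we have $R\subset R'$. The field $\sigma^i(M)$ contains $\sigma^i(L)$ and $\sigma^{i+1}(L)$, and it is algebraic over the field generated by $\sigma^i(u)$ and either one of them. Starting from $L$ and using induction in both directions, we see that all $\sigma^i(M)$ are algebraic over the fraction field of $P$. This proves (3).

Let us write $A_i=\sigma^i(A)$ and $B_i=\sigma^i(B)$. We claim that for $r\le s$ the multiplication map
$$T_{r,s}:=B_r\otimes_{A_{r+1}}B_{r+1}\otimes_{A_{r+2}}\dots\otimes_{A_s}B_s\longrightarrow K$$
is injective. This is clear for $s=r$. If it holds for $s-1$ then $T_{r,s-1}$ is a subring of $K'=K_{(-\infty,s+k-1]}$. Since $B_s$ is flat over $A_s$, the ring $T_{r,s}$ injects into
$$K'\otimes_{A_s}B_s=K'\otimes_{\sigma^s(L)}\bigl(\sigma^s(L)\otimes_{A_s}B_s\bigr)\subset K'\otimes_{\sigma^s(L)}\sigma^s(M).$$
The last ring injects into $K$ by \eqref{disjoint}, which proves the claim. So $R'$ is the increasing union of the rings $T_{-s,s}$. A homomorphism $T_{r,s}\to\Lambda$ is the same as a path $(v_r,\dots,v_s)$ with values in $\Lambda$, and (4) follows.
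\end{proof}

\begin{Theorem}\label{thm:embedding}
For almost all $p$ there exist a finite unramified extension $\cO$ of $\ZZ_p$, an integer $m\ge1$ and an injective ring homomorphism $\iota\colon R\to\cO$ such that for every $a\in R$ the map $j\mapsto\iota(\sigma^{mj}a)$ is analytic.
\end{Theorem}

\begin{proof}
We use the notation of Proposition \ref{model} and we construct $\iota$ on $R'$. The morphisms $c_1$ and $c_2$ are smooth. So by Lemma \ref{closed-path}, for almost all $p$ there is a path $(\bar v_i)_{i\in\ZZ}$ of some period $m_0$ with values in a finite field $\FF_q$ of characteristic $p$. Let us fix such $p\ge3$ and let $\cO$ be the unramified extension of $\ZZ_p$ with residue field $\FF_q$. We choose lifts $\eta_i\in\cO^d$ of $\bar v_i(y)$ and $\nu_i\in\cO^e$ of $\bar v_i(u)$ that depend only on $i$ modulo $m_0$. Note that $\bar v_i(\sigma y)=\bar v_{i+1}(y)$.

\medskip

\emph{Step 1. The correspondence in coordinates.}
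Both $(y,u)$ and $(\sigma y,u)$ are \'etale coordinates on $V$. By Lemma \ref{hensel} the completion of $B\otimes\cO$ at $\bar v_i$ equals
$$\cO[[y-\eta_i,\,u-\nu_i]]=\cO[[\sigma y-\eta_{i+1},\,u-\nu_i]].$$
So we can write $\sigma y-\eta_{i+1}=\Psi_i(y-\eta_i,u-\nu_i)$ with $\Psi_i\in\cO[[Y,U]]^d$. Here $\Psi_i(0,0)\in p\cO^d$ and the matrix $J_i=(\partial\Psi_i/\partial Y)(0,0)$ is invertible over $\cO$. Let us set
$$f_i(Y,U)=p^{-1}\Psi_i(pY,p^2U)\in\cO\langle Y,U\rangle^d.$$
Then $f_{i+m_0}=f_i$ and
$$f_i(Y,U)\equiv p^{-1}\Psi_i(0,0)+J_iY \pmod p .$$
Thus the reduction $\bar f_i$ of $f_i$ is an invertible affine transformation over $\FF_q$ that does not involve $U$. Such transformations form a finite group. So we can fix a positive multiple $m$ of $m_0$ for which
\begin{equation}\label{return}
\bar f_{m-1}\circ\dots\circ\bar f_0=\mathrm{id}.
\end{equation}
For every $U\in\cO^e$ the map $f_i(\cdot,U)$ is a bijection of $\cO^d$. Indeed, by Lemma \ref{hensel} the lifts $v$ of $\bar v_i$ with $v(u)=\nu_i+p^2U$ are parametrized both by $v(y)\in\eta_i+p\cO^d$ and by $v(\sigma y)\in\eta_{i+1}+p\cO^d$.

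\medskip

\emph{Step 2. A family of homomorphisms.}
Let $\Omega=\cO^d\times(\cO\langle s\rangle^e)^m$ and let $\omega=(Y_0,h_0,\dots,h_{m-1})\in\Omega$. For $0\le r<m$ and $j\in\ZZ$ we set
$$U_{r+mj}=h_r(pj).$$
By the last assertion of Step 1 the recurrence $Y_{i+1}=f_i(Y_i,U_i)$ determines $Y_i\in\cO^d$ for all $i\in\ZZ$. Let $v_i\in V(\cO)$ be the lift of $\bar v_i$ with
$$v_i(y)=\eta_i+pY_i,\qquad v_i(u)=\nu_i+p^2U_i .$$
Then $v_i(\sigma y)=\eta_{i+1}+pY_{i+1}=v_{i+1}(y)$. So the points $c_2(v_i)$ and $c_1(v_{i+1})$ of $W(\cO)$ have the same reduction and the same coordinates $y$. By Lemma \ref{hensel}, applied to $A$, they are equal. Hence $(v_i)_{i\in\ZZ}$ is a path, and by Proposition \ref{model}, (4) it defines a homomorphism $\iota_\omega\colon R'\to\cO$.

\medskip

\emph{Step 3. Every $\iota_\omega$ has the required analyticity.}
Let us write $g_r=f_r(\cdot,h_r(s))$ and define $F\in\cO\langle Y,s\rangle^{d+1}$ by
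$$F(Y,s)=\bigl((g_{m-1}\circ\dots\circ g_0)(Y),\ s+p\bigr).$$
By \eqref{return} the map $F$ is congruent to the identity modulo $p$. By construction $F^j(Y_0,0)=(Y_{mj},pj)$ for all $j\in\ZZ$. So $j\mapsto Y_{mj}$ is analytic by Theorem \ref{interpolation}. For $0\le r<m$ the map $j\mapsto U_{r+mj}$ is analytic by definition, and then the recurrence shows that $j\mapsto Y_{r+mj}$ is analytic. By Lemma \ref{hensel} the same holds for
$$j\mapsto v_{r+mj}(b)=\iota_\omega(\sigma^{mj}\sigma^rb),\qquad b\in B.$$
The elements $a\in R'$ for which $j\mapsto\iota_\omega(\sigma^{mj}a)$ is analytic form a subring that is stable under $\sigma^{\pm m}$. It contains $\sigma^r(B)$ for $0\le r<m$, so it equals $R'$.

\medskip

\emph{Step 4. Some $\iota_\omega$ is injective.}
The module $\Omega$ is a complete metric space in the $p$-adic topology. For a finite set $I\subset\ZZ$ consider the $\cO$-linear map
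$$\pi_I\colon\Omega\to\cO^d\times(\cO^e)^I,\qquad \omega\mapsto\bigl(Y_0,(U_i)_{i\in I}\bigr).$$
By Lagrange interpolation its image has finite index. Since $\pi_I(p^k\Omega)=p^k\pi_I(\Omega)$, the map $\pi_I$ is continuous and open. The zero set of a non-zero polynomial on the target is closed and nowhere dense, so its preimage in $\Omega$ has the same properties. There are only countably many polynomials with integer coefficients. By Baire's theorem we can therefore choose $\omega$ so that all the coordinates of the vectors
$$\iota_\omega(y)=\eta_0+pY_0\qquad\text{and}\qquad\iota_\omega(\sigma^iu)=\nu_i+p^2U_i,\quad i\in\ZZ,$$
are algebraically independent over $\QQ$. Then $\iota_\omega$ is injective on $P$.

By Proposition \ref{model}, (3) every non-zero $b\in R'$ is a root of a polynomial over $P$ with a non-zero constant term. This term is a multiple of $b$ in $R'$, and so $\iota_\omega(b)\ne0$.
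\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\iota$ and $m$ be as in Theorem \ref{thm:embedding}. For $a\in R$ let $F_a\in\cO\langle z\rangle$ be the series with $F_a(j)=\iota(\sigma^{mj}a)$ for all $j\in\ZZ$. By its uniqueness $a\mapsto F_a$ is a ring homomorphism and $F_{\sigma^ma}(z)=F_a(z+1)$. This homomorphism is injective because $F_a(0)=\iota(a)$.
\end{proof}

\begin{Remark}
One cannot always take $m=1$. An element of $\cO\langle z\rangle$ that is fixed by a non-trivial power of the shift is constant. So $m$ must be even if $\sigma$ is the complex conjugation on $\ZZ[\sqrt{-1}]$.
\end{Remark}

\section{Cyclic extensions of linear groups}

\subsection{Semilinear groups}

\begin{Theorem}\label{thm:semilinear}
Let $\sigma$ be an automorphism of a field $K$ of characteristic zero and let $G$ be a finitely generated subgroup of $\GL_n(K)\rtimes_\sigma\ZZ$. Then for almost all $p$ the group $G$ has a subgroup of finite index that is residually $p$ and has unique roots.
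\end{Theorem}

\begin{proof}
Let us take the matrix parts of finitely many generators of $G$. Let $R\subset K$ be the ring generated by the $\sigma$-orbits of the entries of these matrices and of their inverses. Then $G\subset\GL_n(R)\rtimes_\sigma\ZZ$. Let $p\ge3$ be a prime for which the conclusion of Theorem \ref{main4} holds. Substituting $pz$ for $z$ and replacing $m$ by $pm$, we can assume that $R$ is mapped into the subring
$$T=\cO+p\,\cO\langle z\rangle\subset\cO\langle z\rangle .$$
So a subgroup of finite index in $G$ embeds into $\GL_n(T)\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and $(\tau g\tau^{-1})(z)=g(z+1)$. Reduction of coefficients modulo $p$ gives a shift-invariant homomorphism $\GL_n(T)\to\GL_n(\FF_q)$. Let $H$ be its kernel. The subgroup $H\rtimes\langle\tau^p\rangle$ has finite index, so it is enough to show that it has the two required properties.

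For $k\ge1$ the group $H_k=\ker(\GL_n(\cO/p^k)\to\GL_n(\FF_q))$ is a finite $p$-group. If $g\in H$ and $j\in\ZZ$ then $g(j) \bmod p^k$ lies in $H_k$ and depends only on $j \bmod p^k$. Evaluation therefore defines a homomorphism
$$H\rtimes\langle\tau\rangle\longrightarrow H_k^{\,\ZZ/p^k}\rtimes\ZZ/p^k$$
to a finite $p$-group. An element $g\tau^l$ that is killed for every $k$ satisfies $l=0$ and $g(j)=1$ for all $j\in\ZZ$, so it is trivial. Hence $H\rtimes\langle\tau\rangle$ is residually $p$.

This group acts faithfully on $\cO^n\times\cO$ by $g(w,z)=(g(z)w,z)$ and $\tau(w,z)=(w,z-1)$. Elements of $H\rtimes\langle\tau^p\rangle$ act by restricted power series that are congruent to the identity modulo $p$. Let $f_1$ and $f_2$ be two such elements with $f_1^r=f_2^r$ for some $r\ge1$, and let $a\in\cO^{n+1}$. By Theorem \ref{interpolation} the maps $j\mapsto f_1^j(a)$ and $j\mapsto f_2^j(a)$ are analytic. They agree on $r\ZZ$ and hence everywhere. So $f_1(a)=f_2(a)$ for every $a$, and $f_1=f_2$.
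\end{proof}

\subsection{Mapping tori and locally free groups}

To apply Theorem \ref{thm:semilinear} we need a faithful representation in which a given group automorphism is induced by a field automorphism. For mapping tori we find it in the Zariski closure of an orbit in the representation scheme. Such closures are used in \cite{BS05}. The passage to the stable closure of the tails of a sequence is the one used for vector bundles in \cite{EM10} and \cite[Section 3.2]{La25}.

\begin{Proposition}\label{tori-are-semilinear}
Let $k$ be a field of characteristic zero, let $\Gamma\subset\GL_n(k)$ be a finitely generated group and let $\varphi$ be an endomorphism of $\Gamma$. Then a subgroup of finite index in $\Gamma*_\varphi$ embeds into $\GL_n(K)\rtimes_\sigma\ZZ$ for some automorphism $\sigma$ of a field $K$ of characteristic zero.
\end{Proposition}

\begin{proof}
We have $\Gamma*_\varphi=N\rtimes\langle t\rangle$, where
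$$N=\varinjlim\,(\Gamma\xrightarrow{\varphi}\Gamma\xrightarrow{\varphi}\cdots).$$
Here an element $\gamma$ of the $j$-th copy of $\Gamma$ corresponds to $t^{-j}\gamma t^j$, and $t$ acts by $\varphi$ on every copy.

Let $X=\Hom(\Gamma,\GL_n)$ be the representation scheme over $\QQ$. It is affine and of finite type, and composition with $\varphi$ defines a morphism $\Phi\colon X\to X$. Every point $x\in X$ gives a representation $\rho_x\colon\Gamma\to\GL_n(\kappa(x))$. Let $x_0\in X$ be the point underlying the inclusion $\Gamma\subset\GL_n(k)$ and let $x_i=\Phi^i(x_0)$. Then $\ker\rho_{x_i}=\ker\varphi^i$.

Let $Z_j$ be the closure of $\{x_i: i\ge j\}$. Since $X$ is Noetherian, for large $j$ all the sets $Z_j$ are equal to one set $Z$. The closure of $\Phi(Z_j)$ is $Z_{j+1}$, so $\Phi(Z)$ is a dense subset of $Z$. Thus every irreducible component of $Z$ is the closure of the image of some component. As there are finitely many components, $\Phi$ permutes their generic points. Let $\zeta$ be one of these points and let us choose $l\ge1$ with $\Phi^l(\zeta)=\zeta$. Then $\Phi^l$ induces an endomorphism $\sigma$ of the field $\kappa(\zeta)$ such that
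$$\rho_\zeta\circ\varphi^l=\sigma\circ\rho_\zeta .$$
It extends to an automorphism of the field $K=\varinjlim\,(\kappa(\zeta)\xrightarrow{\sigma}\kappa(\zeta)\xrightarrow{\sigma}\cdots)$. Since $N$ is also the direct limit along $\varphi^l$, we obtain a homomorphism $\rho\colon N\to\GL_n(K)$ that carries conjugation by $t^l$ to $\sigma$.

Suppose that $\rho_\zeta(\gamma)=1$. Then $\rho_x(\gamma)=1$ for all $x$ in the closure of $\zeta$. This closure contains a non-empty open subset of $Z$ and hence some point $x_i$. So $\varphi^i(\gamma)=1$ and $\gamma$ becomes trivial in $N$. Therefore $\rho$ is injective, and $N\rtimes\langle t^l\rangle$ embeds into $\GL_n(K)\rtimes_\sigma\ZZ$.
\end{proof}

\begin{Corollary}\label{cor:tori}
Under the assumptions of Proposition \ref{tori-are-semilinear}, for almost all $p$ the group $\Gamma*_\varphi$ has a subgroup of finite index that is residually $p$ and has unique roots.
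\end{Corollary}

\begin{proof}
The subgroup given by Proposition \ref{tori-are-semilinear} has finite index in a finitely generated group. So it is finitely generated and Theorem \ref{thm:semilinear} applies.
\end{proof}

\begin{Remark}\label{sharpness}
Let $\ell$ be a prime. Subgroups of finite index in $\ZZ[1/\ell]$ are non-trivial and $\ell$-divisible, so no group containing $\ZZ[1/\ell]$ is virtually residually $\ell$. Thus the mapping torus of multiplication by $\ell$ on $\ZZ$ shows that exceptional primes occur.

Now let $\Gamma=\FF_\ell[x^{\pm1}]\rtimes\langle x\rangle\subset\GL_2(\FF_\ell(x))$ and let $\varphi$ be induced by $x\mapsto x^\ell$. Then $\Gamma*_\varphi$ contains $\ZZ[1/\ell]$ and also an infinite group of exponent $\ell$. So it is not virtually residually $p$ for any $p$, and Theorem \ref{main1} fails in every positive characteristic.
\end{Remark}

\begin{Corollary}\label{cor:locally-free}
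Let $G$ be a finitely generated group with a locally free normal subgroup $N$ such that $G/N$ is cyclic. Then for almost all $p$ the group $G$ has a subgroup of finite index that is residually $p$ and has unique roots.
\end{Corollary}

\begin{proof}
For a group $\Delta$ let $R_\Delta$ be the ring that represents the functor $\Lambda\mapsto\Hom(\Delta,\SL_2(\Lambda))$. Then $R_N$ is the filtered colimit of the rings $R_\Delta$, where $\Delta$ runs over the finitely generated subgroups of $N$. Each such $\Delta$ is free, so $R_\Delta$ is the coordinate ring of a power of $\SL_2$ over $\ZZ$. This is a domain of characteristic zero, and therefore so is $R_N$. Let $K$ be its fraction field.

The universal representation $\rho\colon N\to\SL_2(R_N)$ is faithful. Indeed, if $\rho(\gamma)=1$ then the same equality holds in $\SL_2(R_\Delta)$ for some finitely generated $\Delta$ containing $\gamma$. Since $\Delta$ embeds into $\SL_2(\ZZ)$, we get $\gamma=1$.

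If $G/N$ is finite then $N$ is a finitely generated subgroup of $\GL_2(K)$, and we apply Theorem \ref{thm:semilinear} to $N$ with $\sigma=\mathrm{id}$. Otherwise $G=N\rtimes_\theta\ZZ$ for some automorphism $\theta$. By the universal property $\theta$ induces an automorphism $\sigma$ of $R_N$ with $\rho\circ\theta=\sigma\circ\rho$. So $G$ embeds into $\GL_2(K)\rtimes_\sigma\ZZ$ and Theorem \ref{thm:semilinear} applies again.
\end{proof}

\begin{Example}\label{ex:incoherent}
The free product $N=\ZZ[1/6]*\ZZ[1/6]$ is locally free. Let $\theta$ act as multiplication by $2/3$ on both factors. Then $G=N\rtimes_\theta\ZZ$ is generated by three elements. It contains the group $\ZZ[1/6]\rtimes_{2/3}\ZZ$, which is a standard example of a finitely generated group that is not finitely presented. By \cite{FH99} all finitely generated subgroups of ascending HNN extensions of free groups are finitely presented. So $G$ does not embed in such an extension.
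\end{Example}

\subsection{Extensions that are not residually finite}

It remains to prove Theorem \ref{main3}. Let us fix integers $n_k\ge5$ for $k\ge0$ and set
$$Q_0=1,\qquad Q_{k+1}=n_kQ_k,\qquad S=\{\pm Q_k: k\ge0\}.$$
We show that the relation $j-i\in S$ is an orthogonality relation in a space of dimension $16$. We first cover the corresponding graph on $\ZZ$ by two grids. Then we realize each grid in a plane, as in the unit distance realization of cubes in \cite{EHT65}. Below $e_0,e_1,\dots$ is the standard basis of $\bigoplus_{k\ge0}\ZZ$.

\begin{Lemma}\label{digits}
There exist maps $\delta_1,\delta_2\colon\ZZ\to\bigoplus_{k\ge0}\ZZ$ such that $j-i\in S$ if and only if $\delta_\epsilon(j)-\delta_\epsilon(i)=\pm e_k$ for some $\epsilon\in\{1,2\}$ and some $k$.
\end{Lemma}

\begin{proof}
Consider the sets of digits
$$D_{1,k}=\{2-n_k,\dots,1\}\qquad\text{and}\qquad D_{2,k}=\{4-n_k,\dots,3\}.$$
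Each of them is a complete system of residues modulo $n_k$, and its elements have absolute value at most $n_k-2$. For fixed $\epsilon$ every integer $i$ has a unique finite expansion $i=\sum d_kQ_k$ with $d_k\in D_{\epsilon,k}$. Indeed, the digits are determined by successive division, and the process terminates because $(|i|+n_k-2)/n_k<|i|$ for $i\ne0$. We set $\delta_\epsilon(i)=\sum d_ke_k$.

If $\delta_\epsilon(j)-\delta_\epsilon(i)=\pm e_k$ then $j-i=\pm Q_k$. For the converse we can assume that $j=i+Q_k$. Let $(d_l)$ and $(d'_l)$ be the two expansions of $i$. The sums $\sum_{l<k}d_lQ_l$ and $\sum_{l<k}d'_lQ_l$ are congruent modulo $Q_k$ and have absolute value less than $Q_k$. So their difference is $0$ or $\pm Q_k$. Comparing the two expansions modulo $Q_{k+1}$, we see that $d'_k-d_k$ is congruent to $0$ or $\pm1$ modulo $n_k$. In particular, $(d_k,d'_k)\ne(1,3)$. So in one of the expansions the $k$-th digit is not maximal, and increasing it by one gives the expansion of $j$.
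\end{proof}

\begin{Lemma}\label{vectors}
There exist vectors $x_i,y_j\in\RR^{16}$, $i,j\in\ZZ$, such that the scalar product $c_{ij}=x_i\cdot y_j$ vanishes for $j-i\in S$, and each of the three families
$$(x_i)_{i\in\ZZ},\qquad (y_j)_{j\in\ZZ},\qquad (c_{ij})_{j-i\notin S}$$
is linearly independent over $\QQ$.
\end{Lemma}

\begin{proof}
Let us choose real numbers $z_k$ ($k\ge0$) and $\lambda_i,\mu_i$ ($i\in\ZZ$) that are algebraically independent over $\QQ$. For $d=\sum d_ke_k$ we set $\xi(d)=\sum d_kz_k$ and $\eta(d)=\sum d_kz_k^{-1}$. The number
$$\beta(d):=\xi(d)\eta(d)-1=\sum_kd_k^2-1+\sum_{k\ne l}d_kd_l\,z_kz_l^{-1}$$
vanishes if and only if $d=\pm e_k$ for some $k$. Moreover, $\beta(d'-d)=v(d)\cdot w(d')$, where
$$v=(1,\,-\xi,\,-\eta,\,\xi\eta-1)\qquad\text{and}\qquad w=(\xi\eta,\,\eta,\,\xi,\,1).$$
We define vectors in $\RR^4\otimes\RR^4$ by
$$x_i=\lambda_i\,v(\delta_1(i))\otimes v(\delta_2(i)),\qquad y_j=\mu_j\,w(\delta_1(j))\otimes w(\delta_2(j)).$$
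The first coordinate of $x_i$ is $\lambda_i$ and the last coordinate of $y_j$ is $\mu_j$, so the first two families are linearly independent. We have
$$c_{ij}=\lambda_i\mu_j\,\beta\bigl(\delta_1(j)-\delta_1(i)\bigr)\,\beta\bigl(\delta_2(j)-\delta_2(i)\bigr).$$
By Lemma \ref{digits} this number vanishes precisely when $j-i\in S$. Since the monomials $\lambda_i\mu_j$ are linearly independent over $\QQ(z_0,z_1,\dots)$, the third family is also linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let us take $n_k\in\{5(k+1),10(k+1)\}$ for every $k$, so that $k!$ divides $Q_k$. Consider the Heisenberg group $\RR^{16}\times\RR^{16}\times\RR$ with the multiplication
$$(x,y,c)(x',y',c')=(x+x',\ y+y',\ c+c'+x\cdot y').$$
It is a unipotent subgroup of $\GL_{18}(\RR)$. With the notation of Lemma \ref{vectors} the set
$$N=\Bigl(\bigoplus_i\ZZ x_i\Bigr)\times\Bigl(\bigoplus_j\ZZ y_j\Bigr)\times\Bigl(\bigoplus_{j-i\notin S}\ZZ c_{ij}\Bigr)$$
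is a subgroup. It is generated by the elements $a_i=(x_i,0,0)$ and $b_j=(0,y_j,0)$, whose commutators are $[a_i,b_j]=(0,0,c_{ij})$. The shifts
$$x_i\mapsto x_{i+1},\qquad y_j\mapsto y_{j+1},\qquad c_{ij}\mapsto c_{i+1,j+1}$$
define automorphisms of the three free abelian groups above. They are compatible with the scalar product, because the vanishing of $c_{ij}$ depends only on $j-i$. So they define an automorphism of $N$. The corresponding group $G_S=N\rtimes\langle t\rangle$ is generated by $a_0$, $b_0$ and $t$, and
\begin{equation}\label{relation}
[a_0,\,t^jb_0t^{-j}]=1\quad\text{if and only if}\quad j\in S.
\end{equation}

In a finite quotient of $G_S$ of order $k$ the element $t^{Q_k}$ is trivial. So by \eqref{relation} the images of $a_0$ and $b_0$ commute. On the other hand, $[a_0,b_0]\ne1$ in $G_S$ because $0\notin S$. Hence $G_S$ is not residually finite.

Finally, there are continuum many choices of the sequence $(n_k)$, and they give distinct sets $S$. By \eqref{relation} the set $S$ is determined by the group $G_S$ together with the triple $(a_0,b_0,t)$. A countable group contains only countably many triples, so the groups $G_S$ fall into continuum many isomorphism classes.
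\end{proof}

\end{document}
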